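\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\CW}{C_{WWL}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An Exact Solution of the Window-Weight-Limited Constraint, with Applications to Phase-Change Memories and Scan Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary vector is $(\beta,p)$-window-weight-limited (WWL) if any $\beta$ consecutive entries contain at most $p$ ones. This constraint determines the rate at which a phase-change memory can be rewritten under a spatial heat budget. Counting the vectors that satisfy it is also the classical problem of finding the distribution of the scan statistic. In general, the known exact methods need exponential time.

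We solve the constraint exactly for all $\beta$ and $p$. First, we show that the number of WWL vectors of a given length and weight is a coefficient of a single determinant, and we give a second formula for cyclic windows. Hence the exact distribution of the discrete scan statistic, on a line or on a circle, can be computed in polynomial time. Next, we prove that the capacity is $-\beta^{-1}\log_2 y$, where $y$ is the unique positive number for which the moduli of the $p$ smallest roots of $y(1+z)^\beta=z^{p+1}$ have product $y$. When $p/\beta$ is a constant below $1/2$, the capacity falls short of the binary entropy by an explicit multiple of $\beta^{-2/3}$, to leading order. Finally, we construct WWL codes of maximum size with polynomial-time encoding and decoding. We also construct zero-error rewriting codes within $\epsilon$ of capacity, whose length and expected running time are polynomial in $\beta/\epsilon$.
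\end{abstract}

\section{Introduction}\label{sec:intro}

A phase-change memory (PCM) is written by heating its cells. The heat spreads to neighboring cells, and it builds up when a small region is programmed repeatedly. Jiang, Bruck and Li~\cite{JBL} proposed to control it by coding. In their model, a code is \emph{$(\alpha,\beta,p)$-constrained} if, during any $\alpha$ successive writes, at most $p$ cell changes take place among any $\beta$ adjacent cells.

Qin, Yaakobi and Siegel~\cite{QYS} studied the capacity $C(\alpha,\beta,p)$ of this model. Much of their work rests on the \emph{window-weight-limited} (WWL) constraint, which allows at most $p$ ones in any $\beta$ consecutive positions. Writing $\CW(\beta,p)$ for its capacity, they proved that $C(1,\beta,p)=\CW(\beta,p)$ and $C(\alpha,1,p)\le\CW(\alpha,p)$. Three difficulties remained. The capacity is expressed through the largest eigenvalue of a matrix with $\sum_{i\le p}\binom{\beta-1}{i}$ rows. Their enumerative encoder stores a table with equally many columns. Lastly, their explicit $(1,\beta,p)$-constrained codes guarantee only the rate $\max\{\CW(\beta,p)/2,\,p/\beta\}$, and the full capacity is reached by an existence proof.

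The same constraint, with zeros and ones interchanged, has since been used for simultaneous transfer of energy and information~\cite{TMV,WTVM}. Nguyen, Cai and Immink~\cite{NCI} gave efficient encoders for long windows when the allowed weights include $\beta/2$. For general parameters, the recent enumerative method of Ryabko~\cite{Ry} still uses a table of size exponential in the window length.

The counting problem is much older. The largest number of successes in $\beta$ consecutive Bernoulli trials is called the \emph{scan statistic}, and it is a standard test for clustering~\cite{GNW}. It is at most $p$ exactly when the trials form a WWL vector. Naus~\cite{Naus} and, for points in an interval, Huntington and Naus~\cite{HN} cut the data into pieces, stacked the pieces as non-intersecting paths, and applied the Karlin--McGregor theorem~\cite{KM}. Their formulas are exact. However, they contain one determinant for each way of distributing the successes among the pieces, and are generally not suitable for evaluation~\cite{YML}. Methods based on Markov chains or martingales need exponentially many states~\cite{Fu,DBVW}. For points on a circle, closed forms for particular cluster sizes were obtained only recently~\cite{Yuan}. To our knowledge, no polynomial-time exact algorithm was known for general parameters, and no formula for the capacity was known beyond special cases such as $p=1$ and $p=\beta-1$.

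In this paper we remove all three difficulties. We keep the non-intersecting paths of Naus but do not cut them apart. A WWL vector then becomes one self-avoiding path that spirals along a cylinder, and Mason's gain formula~\cite{Mason} counts such paths with one determinant. Section~\ref{sec:prelim} contains the definitions and two lemmas. In Section~\ref{sec:count}, we count WWL vectors on a line and on a circle, and obtain the exact distributions of the discrete and continuous scan statistics. In Section~\ref{sec:cap}, we determine $C(1,\beta,p)$ from the roots of one polynomial of degree at most $\beta$, and find its behavior for long windows. In Section~\ref{sec:codes}, we give optimal WWL codes and capacity-achieving rewriting codes whose complexity is polynomial in all the parameters. We do not determine $C(\alpha,\beta,p)$ for $\alpha\ge2$, and we do not treat windows whose weight is bounded from both sides.

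\section{Preliminaries}\label{sec:prelim}

Throughout, $1\le p<\beta$ are integers and
\[
a=p+1 .
\]
We set $\binom{i}{j}=0$ unless $0\le j\le i$. The coefficient of $y^m$ in $F$ is denoted by $[y^m]F$, and $\adj$ denotes the adjugate of a matrix.

\begin{definition}
A \emph{window} of a binary vector is a block of $\beta$ consecutive entries. A vector of length $n\ge\beta$ is a \emph{WWL vector} if each of its windows has Hamming weight at most $p$. The set of these vectors is $\cS_n$, and $W(n,k)$ is the number of them that have weight $k$. We let $W^\circ(n,k)$ be the number of vectors of length $n$ and weight $k$ in which all $n$ cyclic windows have weight at most $p$.
\end{definition}

Since $|\cS_{n+n'}|\le|\cS_n||\cS_{n'}|$, the limit $\CW(\beta,p)=\lim_n \frac1n\log_2|\cS_n|$ exists, and
\begin{equation}\label{eq:fekete}
\log_2|\cS_n|\ge n\,\CW(\beta,p),\qquad n\ge\beta .
\end{equation}

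\begin{definition}
A \emph{$(1,\beta,p)$-constrained code} of length $n$ consists of an encoder and a decoder. The encoder maps a message and the current state in $\{0,1\}^n$ to a new state, so that the modulo-2 sum of the two states is in $\cS_n$. The decoder recovers the message from the new state alone. The \emph{rate} is the number of message bits divided by $n$.
\end{definition}

By~\cite{QYS}, the supremum of the rates is $C(1,\beta,p)=\CW(\beta,p)$.

The \emph{height function} of a binary sequence $\bfx$ is given by $h(0)=0$ and $h(i)-h(i-1)=x_i$. We will use the following \emph{crossing property}. Suppose that $g$ and $h$ are integer functions with increments in $\{0,1\}$, and that $g-h$ is nonpositive at one point and nonnegative at another. Then $g=h$ somewhere between the two points, because $g-h$ changes by at most one in each step.

\begin{definition}
The \emph{cylinder} is the directed graph whose vertices are the classes $[i,j]$ of $\mathbb{Z}^2$ modulo the vector $(\beta,a)$. Its edges lead from $[i,j]$ to $[i+1,j]$ and to $[i+1,j+1]$. The \emph{column} of $[i,j]$ is $i \bmod \beta$. A sequence $\bfx$ traces the walk with vertices $[i,h(i)]$. A walk is \emph{simple} if it does not repeat a vertex.
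\end{definition}

\begin{lemma}\label{lem:spiral}
Let $\bfx$ be a vector of length at least $\beta$, or a bi-infinite sequence. All its windows have weight at most $p$ if and only if it traces a simple walk on the cylinder and some window has weight at most $a$.
\end{lemma}

\begin{IEEEproof}
If all windows have weight at most $p$, then $h(i+j\beta)-h(i)\le jp<ja$ for $j\ge1$, so no vertex is repeated. Conversely, if the walk is simple, then no window has weight exactly $a$. The weights of neighboring windows differ by at most one. They therefore all lie on the same side of $a$, and by assumption this is the lower side.
\end{IEEEproof}

The second lemma is classical. Let the edges of a finite directed graph $G$ carry \emph{gains} in a commutative ring, with loops and parallel edges allowed. The gain of a walk is the product of the gains of its edges. Let $A_G$ be the adjacency matrix of gains.

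\begin{lemma}[Mason~\cite{Mason}]\label{lem:mason}
The determinant $\det(I-A_G)$ is the sum, over all families of vertex-disjoint simple cycles, of the product of their gains, with a factor $-1$ for each cycle. The empty family contributes $1$. Moreover, for any vertices $s$ and $t$,
\[
\adj(I-A_G)_{s,t}=\sum_{P}\operatorname{gain}(P)\,\det(I-A_{G\setminus P}),
\]
where $P$ ranges over the simple paths from $s$ to $t$, and $G\setminus P$ is obtained by deleting the vertices of $P$.
\end{lemma}

\section{Exact Enumeration}\label{sec:count}

In this section, we give formulas for $W(n,k)$ and $W^\circ(n,k)$. By Lemma~\ref{lem:mason}, a cofactor counts simple paths whenever every such path meets every cycle. Our task is to arrange for this to happen.

\subsection{Windows on a Line}

Write $n=m\beta+r$ with $m\ge1$ and $0\le r<\beta$. Clearly $W(n,k)=0$ if $k>(m+1)a$.

\begin{theorem}\label{thm:line}
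Let $0\le k\le(m+1)a$, and put $N=ma-k$ and $D=N+a$. Define the matrices
\[
X_{j,l}=\binom{r}{j+l-N},\qquad Y_{j,l}=\binom{\beta-r}{D-j-l},
\]
where $0\le j,l\le D$, and let $e_0=(1,0,\ldots,0)^T$. Then
\begin{equation}\label{eq:main}
W(n,k)=[y^m]\det\begin{pmatrix} I-yXY & Xe_0\\ -e_0^T & 0\end{pmatrix}.
\end{equation}
In particular, since $D\le2n$, the number $W(n,k)$ can be computed in time polynomial in $n$, uniformly in $\beta$, $p$ and $k$.
\end{theorem}

\begin{IEEEproof}
If $r=0$ and $N<0$, then $X=0$ and $W(n,k)=0$. We exclude this case.

\emph{1) The graph.} Give gain $y$ to the edges of the cylinder that enter column $0$, and gain $1$ to the others. Delete the vertices $[0,j]$ with $j>0$ and the vertices $[r,j]$ with $j<-N$. The vertices left in column $0$ have the form $[0,-j]$ with $j\ge0$. Those left in column $r$ have the form $[r,l-N]$ with $l\ge0$. (If $r=0$, a vertex is left exactly when it has both forms.) There are $\binom{r}{j+l-N}$ walks of length $r$ from $[0,-j]$ to $[r,l-N]$. There are $\binom{\beta-r}{D-j-l}$ walks of length $\beta-r$ in the opposite direction, and this number vanishes unless $j,l\le D$.

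Put $s=[0,0]$ and $t=[r,-N]=[n,k]$. Let $G$ be the subgraph induced by $s$, $t$, and the remaining vertices that lie on a closed walk or on a walk from $s$ to $t$. By the bound $j,l\le D$, the graph $G$ is finite and has $O(n^2)$ vertices.

\emph{2) Simple paths are WWL vectors.} A walk from $s$ to $t$ with gain $y^m$ is traced by a vector of length $n$ and weight $k$. If the walk is simple and lies in $G$, then $[\beta,h(\beta)]=[0,h(\beta)-a]$ was not deleted. Hence $h(\beta)\le a$, and the vector is WWL by Lemma~\ref{lem:spiral}.

Conversely, a WWL vector of length $n$ and weight $k$ traces a simple walk from $s$ to $t$. For $0\le j\le m$ we have
\[
h(j\beta)\le ja,\qquad h(n-j\beta)\ge k-ja=(m-j)a-N,
\]
so the walk avoids the deleted vertices.

\emph{3) Every path meets every cycle.} Take any walk from $s$ to $t$ in $G$, with height function $h$ and length $n'=m'\beta+r$. Thus $h(n')=m'a-N$. A cycle of $G$, traversed forever in both directions, lifts to a function $g$ on $\mathbb{Z}$ with increments in $\{0,1\}$. None of the vertices $[i,g(i)]$ was deleted, so
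\[
g(0)\le0=h(0),\qquad g(n')\ge m'a-N=h(n').
\]
By the crossing property, the cycle meets the walk. Lemma~\ref{lem:mason} now gives
\begin{equation}\label{eq:paths}
\adj(I-A_G)_{s,t}=\sum_P \operatorname{gain}(P),
\end{equation}
where the sum is over the simple paths from $s$ to $t$. By step 2, the coefficient of $y^m$ in \eqref{eq:paths} is $W(n,k)$.

\emph{4) Evaluation.} We work with formal power series in $y$. Every closed walk has length divisible by $\beta$, and step 1 gives $\tr A_G^{j\beta}=\beta y^j\tr (XY)^j$. Since $\ln\det(I-A)=-\sum_{i\ge1}\tr A^i/i$, it follows that
\[
\det(I-A_G)=\det(I-yXY).
\]
Counting all walks from $s$ to $t$ gives
\[
\big((I-A_G)^{-1}\big)_{s,t}=\sum_{j\ge0}y^j\big((XY)^jX\big)_{0,0}.
\]
The product of these two expressions shows that \eqref{eq:paths} equals $e_0^T\adj(I-yXY)Xe_0$, which is the determinant in \eqref{eq:main}. Its entries are linear polynomials with $O(n)$-bit integer coefficients, so it can be computed in polynomial time by interpolation.
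\end{IEEEproof}

\begin{example}
Let $\beta=3$, $p=1$, $n=4$ and $k=2$. Then $m=r=1$, $N=0$, $D=2$, and
\[
X=\begin{pmatrix}1&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}1&2&1\\2&1&0\\1&0&0\end{pmatrix}.
\]
The coefficient of $y$ is $(XYX)_{0,0}-X_{0,0}\tr XY=6-5=1$. The only such vector is indeed $1001$.
\end{example}

When $\beta$ divides $n$, the determinant is of Toeplitz type. For $N\ge1$, define the polynomial
\[
F_N(y)=\sum_{m\ge1}W(m\beta,\,ma-N)\,y^m .
\]

\begin{corollary}\label{cor:toep}
$F_N(y)=\det[c_{j-l}]_{0\le j,l<N}$, where
\[
\sum_i c_iz^i=z^{-p}\big(y(1+z)^\beta-z^{a}\big).
\]
\end{corollary}

\begin{IEEEproof}
For $r=0$, the graph $G$ depends only on $N$, and \eqref{eq:paths} is $F_N(y)$. The rows of $XY$ with index greater than $N$ vanish. Its leading block is $T_{j,l}=\binom{\beta}{a+j-l}$, $0\le j,l\le N$, and $Xe_0$ is the unit vector with index $N$. Hence $F_N(y)=\adj(I-yT)_{0,N}$. This is the determinant of $yT-I$ with its last row and first column removed.
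\end{IEEEproof}

\begin{example}
For $\beta=4$ and $p=2$ we get $F_2(y)=(6y)^2-4y(4y-1)=4y+20y^2$. Thus $W(4,1)=4$ and $W(8,4)=20$.
\end{example}

The same graph also counts the completions of a prefix. This is what we will need for coding.

\begin{corollary}\label{cor:prefix}
The number of WWL vectors of length $n$ and weight $k$ that begin with a given prefix can be computed in time polynomial in $n$, uniformly in $\beta$ and $p$.
\end{corollary}

\begin{IEEEproof}
If the prefix does not trace a simple path from $s$ in $G$, the number is zero. Otherwise, at each vertex of that path except the last, delete the outgoing edge that the prefix does not use. The simple paths from $s$ to $t$ with gain $y^m$ that survive are those that begin with the prefix. Step 3 above remains true in a subgraph, so \eqref{eq:paths} still holds. Its left side is, up to sign, a determinant of order $O(n^2)$.
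\end{IEEEproof}

\subsection{Windows on a Circle}

For cyclic windows we close the cylinder into a torus. The determinant can then be evaluated in terms of binomial numbers alone. A related cycle expansion of circulant determinants was used in~\cite{LWW} to count permutations.

Put $V=an-\beta k$. The cyclic windows have average weight $\beta k/n$, so $W^\circ(n,k)=0$ unless $V>0$.

\begin{theorem}\label{thm:circle}
Let $n\ge\beta$ and $V>0$, and let $\Gamma$ be the lattice generated by $(\beta,a)$ and $(n,k)$. Then
\[
W^\circ(n,k)=-\frac nV\,[u^nv^k]\exp\Big(\!-V\sum\frac1i\binom ij u^iv^j\Big),
\]
where the sum is over all $(i,j)\in\Gamma$ with $1\le i\le n$ and $0\le j\le k$. In particular, $W^\circ(n,k)$ can be computed in time polynomial in $n$.
\end{theorem}

\begin{IEEEproof}
Consider the graph on the $V$ vertices of $\mathbb{Z}^2/\Gamma$, with steps $(1,0)$ of gain $u$ and steps $(1,1)$ of gain $uv$. Let $A$ be its matrix. A walk is closed exactly when its displacement lies in $\Gamma$, so
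\[
\tr A^i=V\sum_{j:\,(i,j)\in\Gamma}\binom ij u^iv^j .
\]
The exponential in the theorem therefore has the same coefficient of $u^nv^k$ as $\det(I-A)$.

By Lemma~\ref{lem:mason}, this coefficient is a signed count of the families of disjoint simple cycles with total displacement $(n,k)$. Two cycles with displacements that are not parallel have lifts of different slopes, so they meet by the crossing property. Hence all displacements in such a family are positive multiples of $(n,k)$. They are integer multiples, because $(n,k)$ belongs to a basis of $\Gamma$. The family thus consists of one cycle, and the coefficient is minus the number of simple cycles with displacement $(n,k)$.

A starting vertex and a vector of length $n$ and weight $k$ determine a closed walk. Since $(n,k)$ and $(\beta,a)$ are linearly independent, this walk is a simple cycle exactly when the periodic extension of the vector traces a simple walk on the cylinder. The average window weight is below $a$. By Lemma~\ref{lem:spiral}, the condition therefore says that all cyclic windows have weight at most $p$. Each simple cycle arises from $n$ starting vertices, so there are $VW^\circ(n,k)/n$ of them.
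\end{IEEEproof}

\begin{example}
Let $\beta=3$, $p=1$, $n=7$ and $k=2$, so that $V=8$. The sum is $\frac14u^4+u^3v^2+3u^7v^2$. The coefficient of $u^7v^2$ in the exponential is $-24+16=-8$, and $W^\circ(7,2)=7$.
\end{example}

\subsection{Scan Statistics}

The two theorems give the distribution of the scan statistic in all four of its standard one-dimensional forms.

\begin{corollary}\label{cor:scan}
\leavevmode
\begin{enumerate}
\item In $n$ independent trials with success probability $q$, the probability that no window contains more than $p$ successes is
\[
\sum_k W(n,k)\,q^k(1-q)^{n-k}.
\]
On a circle, $W$ is replaced by $W^\circ$. For rational $q$, both probabilities can be computed exactly in polynomial time.
\item Let $k$ points be independent and uniform in $[0,1]$. Write $1=mw+\theta$, where $0<w\le1$ and $0\le\theta<w$, and suppose that $k\le(m+1)a$. The probability that no interval of length $w$ contains more than $p$ points is $k!$ times the right side of \eqref{eq:main}, with
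\[
X_{j,l}=\frac{\theta^{\,j+l-N}}{(j+l-N)!},\qquad Y_{j,l}=\frac{(w-\theta)^{D-j-l}}{(D-j-l)!}.
\]
Here entries with a negative exponent are zero, and $0^0=1$.
\item Let $k$ points be independent and uniform on a circle of length $1$. Let $0<w<1$ be irrational, with $V=a-wk>0$. The probability that no arc of length $w$ contains more than $p$ points is
\[
-\frac{k!}{V}\,[u^1v^k]\exp\Big(\!-V\sum\frac{t^{\,j-1}}{j!}\,u^tv^j\Big).
\]
The sum is over the finitely many points $(t,j)$ with $0<t\le1$ and $0\le j\le k$ in the lattice generated by $(w,a)$ and $(1,k)$. Rational $w$ follow by continuity.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Part 1 is immediate. For the other parts, fix $k$ and $p$, and let $n\to\infty$ with $\beta/n\to w$. The positions of the ones in a uniformly random vector of weight $k$, divided by $n$, converge in distribution to $k$ uniform points. The boundary of the event in question has measure zero. The required probabilities are therefore the limits of $k!\,W(n,k)/n^k$ and $k!\,W^\circ(n,k)/n^k$.

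For part 2, take $r=\lfloor\beta\theta/w\rfloor$ and $n=m\beta+r$. Then $m$, $N$ and $D$ are fixed. By step 4 of the proof of Theorem~\ref{thm:line}, each term of \eqref{eq:main} is a product of binomial numbers along one walk from $s$ to $t$ and some closed walks. Their lower indices add up to $ma-N=k$. It remains to note that $n^{-j}\binom rj\to\theta^j/j!$ and $n^{-j}\binom{\beta-r}j\to(w-\theta)^j/j!$.

For part 3, write the lattice points in Theorem~\ref{thm:circle} as $\xi(\beta,a)+\eta(n,k)$. Since $w$ is irrational, $\xi w+\eta\in\{0,1\}$ only when $\xi=0$. Hence the set of pairs $(\xi,\eta)$ in the sum is eventually constant, and it is the set that occurs in part 3. If $i/n\to t>0$, then $n^{-j}(an-\beta k)\frac1i\binom ij\to Vt^{j-1}/j!$. The claim follows.
\end{IEEEproof}

\section{The Capacity}\label{sec:cap}

In this section, we derive the capacity from Corollary~\ref{cor:toep}. For $y>0$, let $z_1,z_2,\ldots$ be the zeros of
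\[
f_y(z)=y(1+z)^\beta-z^{p+1},
\]
listed with multiplicity in order of nondecreasing modulus. There are at least $p+1$ of them, except when $p=\beta-1$ and $y=1$. In that case there are $p$, and we put $z_{p+1}=\infty$. Define
\[
\mu(y)=\frac{y}{|z_1z_2\cdots z_p|}.
\]

\begin{lemma}\label{lem:gap}
For every $y>0$ we have $|z_p|<|z_{p+1}|$.
\end{lemma}

\begin{IEEEproof}
Suppose that $|z_p|=|z_{p+1}|=R$. Neither $0$ nor $-1$ is a zero, so the zeros are the solutions of $g(z)=1$, where $g(z)=y(1+z)^\beta z^{-a}$. On the circle $|z|=R$, this equation determines $|1+z|$, and hence determines $z$ up to conjugation. Also,
\[
\frac{g'(z)}{g(z)}=\frac{(\beta-a)z-a}{z(1+z)} .
\]
Thus the only possible multiple zero is a double zero at $a/(\beta-a)$, which is the minimum point of $g$ on $(0,\infty)$. It follows that the circle carries exactly two zeros: either a pair of nonreal conjugates, or this double zero. The open disc therefore contains exactly $p-1$ zeros.

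In both cases $y|1-R|^\beta<R^a$. In the first case $g(R)>1$, and in the second case $g>1$ on $(0,R)$. Hence, for $R'$ slightly smaller than $R$, the value $f_y(R')$ is positive and $f_y(-R')$ has the sign $(-1)^{a+1}=(-1)^p$. So the number of real zeros in $(-R',R')$ has the same parity as $p$. Nonreal zeros come in conjugate pairs, so the same holds for the number of all zeros in the disc. This is a contradiction.
\end{IEEEproof}

We use Szeg\H{o}'s limit theorem in the following form~\cite[Ch.~2]{BG}. Let $c(z)=\sum_i c_iz^i$ be a Laurent polynomial that has no zeros on the unit circle and has winding number zero there. Then
\[
\lim_{N\to\infty}\frac1N\ln\big|\det[c_{j-l}]_{0\le j,l<N}\big|=\frac1{2\pi}\int_{-\pi}^{\pi}\!\ln|c(e^{i\phi})|\,d\phi .
\]

\begin{theorem}\label{thm:cap}
The function $\mu$ is an increasing bijection of $(0,\infty)$ onto itself. For every $v>0$,
\begin{equation}\label{eq:pressure}
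\lim_{n\to\infty}\Big(\sum_k W(n,k)v^k\Big)^{1/n}=\left(\frac{v^{p+1}}{\mu^{-1}(v)}\right)^{1/\beta}.
\end{equation}
In particular,
\[
C(1,\beta,p)=\CW(\beta,p)=-\frac1\beta\log_2y^*,
\]
where $y^*$ is the unique positive solution of $|z_1z_2\cdots z_p|=y$.
\end{theorem}

\begin{IEEEproof}
Fix $y$ and choose $R$ with $|z_p|<R<|z_{p+1}|$, which is possible by Lemma~\ref{lem:gap}. Replacing $z$ by $Rz$ in Corollary~\ref{cor:toep} conjugates the matrix by a diagonal matrix, so it does not change the determinant. On $|z|=R$, the function $z^{-p}f_y(z)$ has no zeros and has winding number zero. By Jensen's formula, the mean of its log-modulus on this circle is
\[
\ln y+\sum_{j\le p}\ln\frac{R}{|z_j|}-p\ln R=\ln\mu(y).
\]
Szeg\H{o}'s theorem thus gives
\begin{equation}\label{eq:mu}
\lim_{N\to\infty}F_N(y)^{1/N}=\mu(y).
\end{equation}

A WWL vector of length $m\beta$ has weight between $0$ and $mp$. Hence $F_N$, whose coefficients are nonnegative, contains only powers $y^m$ with $N/a\le m\le N$. By \eqref{eq:mu},
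\begin{equation}\label{eq:lip}
b^{1/a}\mu(y)\le\mu(by)\le b\,\mu(y),\qquad b\ge1 .
\end{equation}
So $\mu$ is continuous, strictly increasing and onto.

The sums $Z_n=\sum_kW(n,k)v^k$ are submultiplicative, so the limit $\lambda$ in \eqref{eq:pressure} exists. Substituting $k=ma-N$ gives, for $x>0$,
\[
\sum_{m\ge1}Z_{m\beta}\,x^m=\sum_{N\ge1}v^{-N}F_N(v^ax).
\]
The left side has radius of convergence $\lambda^{-\beta}$. By \eqref{eq:mu}, the right side converges if $\mu(v^ax)<v$ and diverges if $\mu(v^ax)>v$. Therefore $\mu(v^a\lambda^{-\beta})=v$, which is \eqref{eq:pressure}. The capacity is the case $v=1$.
\end{IEEEproof}

\begin{example}
For $p=1$, the zero $z_1$ lies in $(-1,0)$, so $z_1=-y^*$ and $(1-y^*)^\beta=y^*$. With $y^*=\lambda^{-\beta}$ this becomes $\lambda^\beta=\lambda^{\beta-1}+1$, the familiar equation of the $(\beta-1,\infty)$-runlength-limited constraint. For $\beta=4$ and $p=2$ we find $y^*\approx0.1158$ and $C(1,4,2)\approx0.7776$.
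\end{example}

\begin{remark}
We have $2^{-\beta}\le y^*\le1$. By \eqref{eq:lip}, bisection finds any number of digits of the capacity in time polynomial in $\beta$ and the number of digits. Taking $v=q/(1-q)$ in \eqref{eq:pressure} and multiplying by $1-q$ gives the exact exponential rate of decay of the probability on a line in part 1 of Corollary~\ref{cor:scan}.
\end{remark}

Theorem~\ref{thm:cap} also describes long windows, which the transition matrix cannot reach. Let $H$ denote the binary entropy function.

\begin{theorem}\label{thm:asym}
Fix $0<\rho<1/2$ and put $\gamma=\ln\frac{1-\rho}{\rho}$. If $\beta\to\infty$ and $p=\rho\beta+O(1)$, then
\[
C(1,\beta,p)=H(\rho)-\frac{\big(9\pi^2\rho(1-\rho)\gamma^2\big)^{1/3}+o(1)}{2\ln2}\,\beta^{-2/3}.
\]
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:A}.
\end{IEEEproof}

If the weight is limited only in disjoint blocks of length $\beta$, the loss relative to $H(\rho)$ is of order $(\log\beta)/\beta$. Letting the window slide thus changes the order of magnitude of the loss.

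\section{Code Constructions}\label{sec:codes}

In this section, we turn Corollary~\ref{cor:prefix} into codes. We first encode into WWL vectors, and then treat the rewriting problem, where the decoder does not know the previous state.

\subsection{Optimal WWL Codes}

\begin{theorem}\label{thm:enum}
There is a bijection from $\{1,\ldots,|\cS_n|\}$ to $\cS_n$ which, together with its inverse, can be computed in time polynomial in $n$, uniformly in $\beta$ and $p$. The same holds for the WWL vectors of any prescribed weight.
\end{theorem}

\begin{IEEEproof}
We use Cover's enumerative method~\cite{Cover}. Let $\nu(\boldsymbol{u})$ be the number of codewords with prefix $\boldsymbol{u}$. It is given by Corollary~\ref{cor:prefix}, summed over $k$ if the weight is not prescribed. The lexicographic rank of $\bfx$ is
\[
1+\sum_{i:\,x_i=1}\nu(x_1,\ldots,x_{i-1},0).
\]
Given the rank, the entries of $\bfx$ are found from left to right by comparing what remains of it with the same numbers. Each direction uses at most $n$ values of $\nu$.
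\end{IEEEproof}

\subsection{Capacity-Achieving Rewriting Codes}

As in~\cite{QYS}, the message will be a linear function of the state. The encoder must then find a WWL vector in a prescribed coset, and we do this with the polar transform~\cite{Ar09}. Polar codes were applied to rewriting in~\cite{BS,LJ}. Sharing one stored seed among many blocks is an idea used by Shpilka~\cite{Sh}. The new ingredient is Corollary~\ref{cor:prefix}, which supplies the required conditional probabilities without a state space of exponential size.

For $M$ a power of two, let $P_M$ be Ar{\i}kan's invertible $M\times M$ binary matrix. The next lemma is a known form of fast polarization; see~\cite{GX}. We prove it in Appendix~\ref{app:B}, because we need constants that do not depend on the source.

\begin{lemma}\label{lem:polar}
There are absolute constants $c>0$ and $M_0$ with the following property. Let $(B_j,Q_j)$, $1\le j\le M$, be independent copies of a finitely valued pair $(B,Q)$ with $B$ binary, where $M\ge M_0$ is a power of two. Put $U=(B_1,\ldots,B_M)P_M$. Then at least $M(H(B|Q)-M^{-c})$ indices $j$ satisfy
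\[
H(U_j\mid U_1^{j-1},Q_1^M)\ge1-2^{-M^c}.
\]
\end{lemma}

Let $0<\epsilon<1$ and $L=\lceil4\beta/\epsilon\rceil$. Let $M\ge M_0$ be the least power of two such that
\[
M^{-c}\le\epsilon/4,\qquad 2^{-M^c/2}\le\delta/2,\qquad\text{where }\delta=\frac1{2L^2M}.
\]
Both $L$ and $M$ are bounded by a polynomial in $\beta/\epsilon$.

For a binary $M\times L$ array $E$, let $U_{i,1},\ldots,U_{i,M}$ be the image of its $i$-th column under $P_M$. We order these $LM$ bits first by $i$ and then by $j$. Now let the rows of $E$ be independent and uniform on $\cS_L$. Let $\eta_{i,j}$ be the conditional probability that $U_{i,j}=1$ given all earlier bits, and put
\[
d_{i,j}=\mathbb{E}\,|\eta_{i,j}-\tfrac12| .
\]
Fix a set $\cH$ of index pairs that contains every pair with $d_{i,j}\le\delta/2$ and no pair with $d_{i,j}>\delta$. Let $K=|\cH|$, and let $\Psi(E)\in\mathbb{F}_2^K$ list the bits $U_{i,j}$ with $(i,j)\in\cH$. The map $\Psi$ is linear.

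Given a target $\boldsymbol{s}\in\mathbb{F}_2^K$, the procedure $\mathrm{Solve}(\boldsymbol{s})$ chooses the bits $U_{i,j}$ in order. A bit in $\cH$ is copied from $\boldsymbol{s}$. Any other bit is set to $1$ with probability $\eta_{i,j}$. The procedure aborts if the bits chosen so far have probability zero. Otherwise it returns the corresponding array $E$. This array has positive probability, so its rows lie in $\cS_L$, and $\Psi(E)=\boldsymbol{s}$.

\begin{construction}\label{con:code}
The memory holds $L$ arrays $\Sigma_1,\ldots,\Sigma_L$ of size $M\times L$, stored row by row, and a seed $\boldsymbol{\xi}$ of $K$ bits. Every row and every seed bit is followed by $\beta-1$ unused cells. A message is a tuple $(\boldsymbol{m}_1,\ldots,\boldsymbol{m}_L)$ of vectors in $\mathbb{F}_2^K$.
\begin{enumerate}
\item The decoder outputs $\Psi(\Sigma_l)+\boldsymbol{\xi}$ for $1\le l\le L$.
\item The encoder draws a uniform $\boldsymbol{\xi}'\in\mathbb{F}_2^K$ and computes
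\[
E_l=\mathrm{Solve}\big(\boldsymbol{m}_l+\boldsymbol{\xi}'+\Psi(\Sigma_l)\big),\qquad 1\le l\le L .
\]
If any call aborts, it starts again with a fresh $\boldsymbol{\xi}'$. Otherwise it writes the arrays $\Sigma_l+E_l$ and the seed $\boldsymbol{\xi}'$.
\end{enumerate}
\end{construction}

\begin{theorem}\label{thm:code}
Construction~\ref{con:code} is a $(1,\beta,p)$-constrained code with rate at least $C(1,\beta,p)-\epsilon$. Its length and decoding time are polynomial in $\beta/\epsilon$. The encoder never errs, and for every state and every message its expected running time is polynomial in $\beta/\epsilon$. A randomized algorithm finds a valid set $\cH$ in polynomial time, with probability at least $1-2^{-LM}$.
\end{theorem}

\begin{IEEEproof}
\emph{Correctness.} By linearity, $\Psi(\Sigma_l+E_l)+\boldsymbol{\xi}'=\boldsymbol{m}_l$. A window of the memory meets at most one row or one seed bit, and the changes in each row form a WWL vector. Hence the constraint holds.

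\emph{Rate.} Let $\bfx$ be uniform on $\cS_L$. The bits that precede column $i$ determine the first $i-1$ columns of $E$, and conversely. We may therefore apply Lemma~\ref{lem:polar} to column $i$ with $B=x_i$ and $Q=(x_1,\ldots,x_{i-1})$. By Pinsker's inequality, each index that it provides has $d_{i,j}\le2^{-M^c/2}\le\delta/2$. Summing over $i$, and using the chain rule and \eqref{eq:fekete}, we obtain
\[
K\ge M\log_2|\cS_L|-LM^{1-c}\ge LM\big(\CW(\beta,p)-\epsilon/4\big).
\]
Since $K\le LM$, the length is
\[
n=LM(L+\beta-1)+K\beta\le L^2M(1+\epsilon/2).
\]
The rate $LK/n$ is thus at least $\CW(\beta,p)-\epsilon$.

\emph{Number of attempts.} Suppose that $\boldsymbol{s}$ is uniform. Couple the bits chosen by $\mathrm{Solve}(\boldsymbol{s})$, one at a time, with the bits of the random array $E$. The first disagreement can occur only at a pair $(i,j)\in\cH$, and it occurs there with probability at most $d_{i,j}$. Without a disagreement there is no abort. So the procedure aborts with probability at most $LM\delta$. In the encoder, each of the $L$ targets is uniform, whatever the state and the message. By the union bound, an attempt fails with probability at most $L^2M\delta=1/2$.

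\emph{Running time.} Given the earlier columns, the entries of column $i$ are independent. The probability that an entry equals $1$ is a ratio of two prefix counts, which Corollary~\ref{cor:prefix} computes. From these $M$ ratios, Ar{\i}kan's successive cancellation recursion~\cite{Ar09} computes $\eta_{i,j}$ exactly, using integers of $O(LM)$ bits. A bit with a rational probability can be drawn in expected polynomial time. Hence each attempt takes expected polynomial time.

Finally, we can sample $E$ by Theorem~\ref{thm:enum} and compute all the $\eta_{i,j}$ for each sample. By Hoeffding's inequality, polynomially many samples estimate all the $d_{i,j}$ with error less than $\delta/4$, with the stated probability. We take $\cH$ to be the set of pairs whose estimate is at most $3\delta/4$.
\end{IEEEproof}

\appendices
\section{}\label{app:A}

In this appendix, we prove Theorem~\ref{thm:asym}. Put
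\[
\rho_\beta=\frac a\beta,\qquad R_0=\frac{\rho_\beta}{1-\rho_\beta},\qquad \sigma^2=\rho(1-\rho).
\]
Then $\rho_\beta=\rho+O(1/\beta)$ and $\ln R_0\to-\gamma$. Fix $\kappa>0$, and choose $y$ by
\[
\ln y=-\beta H(\rho_\beta)\ln2+\kappa\beta^{1/3}.
\]
The function $g(z)=y(1+z)^\beta z^{-a}$ then satisfies
\begin{equation}\label{eq:g}
\ln g(R_0e^t)=\kappa\beta^{1/3}+\beta\big(\ln(1-\rho_\beta+\rho_\beta e^t)-\rho_\beta t\big)
\end{equation}
for small complex $t$. For real $\xi$, put $R=R_0\exp(\xi\beta^{-1/3})$ and
\[
J_\beta(\xi)=\ln R+\frac1\pi\int_0^\pi\ln|1-g(Re^{i\phi})|\,d\phi .
\]
By Jensen's formula,
\[
J_\beta(\xi)=\ln y+\sum_j\max\Big\{0,\ln\frac R{|z_j|}\Big\}-p\ln R .
\]
So $J_\beta$ is convex, and its minimum is $\ln\mu(y)$.

We now find the limit of $J_\beta(\xi)$ for fixed $\xi$. The function
\[
\ell(\phi)=\ln|g(Re^{i\phi})|=\text{const}+\frac\beta2\ln(1+R^2+2R\cos\phi)
\]
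decreases on $[0,\pi]$. Put $\omega=\kappa+\sigma^2\xi^2/2$. Taylor expansion of \eqref{eq:g} at $t=(\xi+i\eta)\beta^{-1/3}$ gives
\[
\beta^{-1/3}\ell(\eta\beta^{-1/3})\to \omega-\sigma^2\eta^2/2,
\]
uniformly for bounded $\eta$. Hence $\ell$ vanishes at a point $\phi_0\sim\sigma^{-1}\sqrt{2\omega}\,\beta^{-1/3}$, and
\begin{equation}\label{eq:plus}
\frac1\pi\int_0^\pi\max\{0,\ell(\phi)\}\,d\phi\to\frac{2\sqrt2}{3\pi\sigma}\,\omega^{3/2}.
\end{equation}

Next we compare the two integrands. We have
\[
\big|\ln|1-g|-\max\{0,\ell\}\big|\le-\ln\big(1-e^{-|\ell|}\big).
\]
The derivative of $\ell$ with respect to $\cos\phi$ is at least $\beta R/(1+R)^2$. Also, for $\phi_0\le\pi/2$,
\[
|\cos\phi-\cos\phi_0|\ge\frac2\pi\sin\frac{\phi_0}2\,|\phi-\phi_0| .
\]
Therefore $|\ell(\phi)|\ge c_1\beta^{2/3}|\phi-\phi_0|$ on $[0,\pi]$, for some $c_1>0$ and all large $\beta$. The function $-\ln(1-e^{-x})$ is integrable on $(0,\infty)$, so the two integrals differ by $O(\beta^{-2/3})$. With \eqref{eq:plus}, this gives
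\[
J_\beta(\xi)\to\frac{2\sqrt2}{3\pi\sigma}\Big(\kappa+\frac{\sigma^2\xi^2}2\Big)^{3/2}-\gamma .
\]

The functions $J_\beta$ are convex and their limit has a unique minimum, at $\xi=0$. Hence the minima converge:
\[
\ln\mu(y)\to\frac{2\sqrt2}{3\pi\sigma}\,\kappa^{3/2}-\gamma .
\]
The right side changes sign at $\kappa^*=\frac12(9\pi^2\sigma^2\gamma^2)^{1/3}$. Since $\mu$ is increasing and $\mu(y^*)=1$, we conclude that
\[
\ln y^*=-\beta H(\rho_\beta)\ln2+(\kappa^*+o(1))\beta^{1/3}.
\]
Theorem~\ref{thm:asym} now follows from Theorem~\ref{thm:cap} and $H(\rho_\beta)=H(\rho)+O(1/\beta)$.\hfill$\blacksquare$

\section{}\label{app:B}

In this appendix, we prove Lemma~\ref{lem:polar} by the two-stage method of~\cite{GX}. For a pair $(B,Q)$, put
\[
Z=2\sum_q\sqrt{\Pr(B=0,Q=q)\Pr(B=1,Q=q)}
\]
and $\Delta=1-Z^2$. Two independent copies of the pair give a \emph{minus} pair $(B_1+B_2;\,Q_1,Q_2)$ and a \emph{plus} pair $(B_2;\,B_1+B_2,Q_1,Q_2)$. Let $M=2^\ell$. For uniformly random $j$, the pair $(U_j;\,U_1^{j-1},Q_1^M)$ is obtained from $(B,Q)$ by $\ell$ independent fair choices between these two operations. We use the following standard facts~\cite{Ar09,Ar10,Ko}. The conditional entropy is a martingale under these choices, it satisfies $Z^2\le H(B|Q)\le\log_2(1+Z)$, and
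\[
Z^+=Z^2,\qquad Z\sqrt{2-Z^2}\le Z^-\le2Z-Z^2 .
\]
In particular, $\Delta^+\le2\Delta$ and $\Delta^-\le\Delta^2$.

Put $\Phi=\sqrt{Z\Delta}$. The relations above give
\[
\frac{\Phi^++\Phi^-}2\le\Phi\cdot\frac{\sqrt{Z(1+Z^2)}+\sqrt{(2-Z)(1-Z^2)}}2 .
\]
By the Cauchy--Schwarz inequality, the last fraction is at most $1$. Equality would require $Z(1-Z^2)=(2-Z)(1+Z^2)$, which has no solution in $[0,1]$. The fraction is therefore at most an absolute constant $\Lambda<1$.

\emph{First stage.} After $\ell_1$ steps, $\mathbb{E}\,\Phi\le\tau$, where $\tau=\Lambda^{\ell_1}$. If both $Z>\tau$ and $\Delta>\tau$, then $\Phi\ge\sqrt{\tau/2}$, because $\max\{Z,\Delta\}\ge1/2$. By Markov's inequality, this has probability at most $\sqrt{2\tau}$. If $Z\le\tau$, the conditional entropy is at most $2\tau$. The martingale property now gives
\[
\Pr(\Delta\le\tau)\ge H(B|Q)-\sqrt{2\tau}-2\tau .
\]

\emph{Second stage.} Write $\ell=\ell_1+\ell_2$ with $\ell_2=\lfloor c_2\ell\rfloor$. Here $c_2>0$ is an absolute constant, small enough that $2^{\ell_2}\tau\le1/2$ for all large $\ell$. Suppose that $\Delta\le\tau$ after the first stage, and follow the quantity $2^{\ell-t}\Delta$ after $t\ge\ell_1$ steps. It starts at a value of at most $1/2$. A plus step does not increase it, and a minus step replaces it by at most its square. By Hoeffding's inequality, at least $\ell_2/4$ of the last $\ell_2$ steps are minus steps, except with probability $e^{-\ell_2/8}$. In that case the final value of $\Delta$ is at most $2^{-2^{\ell_2/4}}$.

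Thus a fraction of at least
\[
H(B|Q)-\sqrt{2\tau}-2\tau-e^{-\ell_2/8}
\]
of the indices have conditional entropy at least $1-2^{-2^{\ell_2/4}}$. Since $\ell_1$ and $\ell_2$ are proportional to $\log_2M$, the lemma follows with a small enough absolute constant $c$.\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{JBL} A. Jiang, J. Bruck, and H. Li, ``Constrained codes for phase-change memories,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2010.
\bibitem{QYS} M. Qin, E. Yaakobi, and P. H. Siegel, ``Time-space constrained codes for phase-change memories,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013; arXiv:1207.4530.
\bibitem{TMV} A. Tandon, M. Motani, and L. R. Varshney, ``Are RLL codes suitable for simultaneous energy and information transfer?'' arXiv:1807.09040.
\bibitem{WTVM} T.-Y. Wu, A. Tandon, L. R. Varshney, and M. Motani, ``Skip-sliding window codes,'' arXiv:1711.09494.
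\bibitem{NCI} T. T. Nguyen, K. Cai, and K. A. S. Immink, ``Efficient design of subblock energy-constrained codes and sliding window-constrained codes,'' arXiv:2009.09558.
\bibitem{Ry} B. Ryabko, ``A general method for the development of constrained codes,'' arXiv:2405.14570.
\bibitem{GNW} J. Glaz, J. Naus, and S. Wallenstein, \emph{Scan Statistics}. Springer, 2001.
\bibitem{Naus} J. Naus, ``Probabilities for a generalized birthday problem,'' \emph{J. Amer. Statist. Assoc.}, vol. 69, 1974.
\bibitem{HN} R. J. Huntington and J. I. Naus, ``A simpler expression for $k$th nearest neighbor coincidence probabilities,'' \emph{Ann. Probab.}, vol. 3, 1975.
\bibitem{KM} S. Karlin and J. McGregor, ``Coincidence probabilities,'' \emph{Pacific J. Math.}, vol. 9, 1959.
\bibitem{YML} Y.-C. Yao, D. W.-C. Miao, and X. C.-S. Lin, ``Corrected discrete approximations for the conditional and unconditional distributions of the continuous scan statistic,'' arXiv:1602.02597.
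\bibitem{Fu} J. C. Fu, ``Distribution of the scan statistic for a sequence of bistate trials,'' \emph{J. Appl. Probab.}, vol. 38, 2001.
\bibitem{DBVW} B. Davies, T. Beauchamp, G. Vardoyan, and S. Wehner, ``Tools for the analysis of quantum protocols requiring state generation within a time window,'' arXiv:2304.12673.
\bibitem{Yuan} H. Yuan, ``Exact closed-form formulae for linear and circular continuous scan statistics: $P_c(N-1;N,w)$, $P_c(3;N,w)$, and $P(3;N,w)$,'' arXiv:2604.25360.
\bibitem{Mason} S. J. Mason, ``Feedback theory: Further properties of signal flow graphs,'' \emph{Proc. IRE}, vol. 44, 1956.
\bibitem{LWW} N. A. Loehr, G. S. Warrington, and H. S. Wilf, ``The combinatorics of a three-line circulant determinant,'' \emph{Israel J. Math.}, vol. 143, 2004.
\bibitem{BG} A. B\"ottcher and S. M. Grudsky, \emph{Spectral Properties of Banded Toeplitz Matrices}. SIAM, 2005.
\bibitem{Cover} T. M. Cover, ``Enumerative source encoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, 1973.
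\bibitem{Ar09} E. Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{BS} D. Burshtein and A. Strugatski, ``Polar write once memory codes,'' arXiv:1207.0782.
\bibitem{LJ} Q. Li and A. Jiang, ``Polar codes are optimal for write-efficient memories,'' in \emph{Proc. Allerton Conf.}, 2013.
\bibitem{Sh} A. Shpilka, ``Capacity achieving multiwrite WOM codes,'' arXiv:1209.1128.
\bibitem{GX} V. Guruswami and P. Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' arXiv:1304.4321.
\bibitem{Ar10} E. Ar{\i}kan, ``Source polarization,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2010.
\bibitem{Ko} S. B. Korada, ``Polar codes for channel and source coding,'' Ph.D. dissertation, EPFL, 2009.
\end{thebibliography}

\end{document}
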